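\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\rest}{{\restriction}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gs}{{\mathfrak s}}
\newcommand{\lh}{\ell g}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}
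\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\newcommand{\stage}[1]{\medskip\noindent\underline{#1}:}

\begin{document}

\title{Saturated MAD families, level by level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's theorem on saturated (= completely
separable) MAD families, including its improvement by Mildenberger,
Raghavan and Stepr\=ans. One recursion on the levels of a tree of height
$\gs$ produces such a family, inside any given dense set, when:
\begin{enumerate}
\item[$(a)$] $\gs\le\ga$, or
\item[$(b)$] Shelah's guessing principle $\Pr(\gs,\ga)$ holds, or
\item[$(c)$] $2^{\aleph_0}<\aleph_\omega$, or no inner model has a
measurable cardinal.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The background of this note is a question of Erd\H os and Shelah \cite{ES}.

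\begin{problem}\label{prob}
Does ZFC prove that a saturated MAD family exists? (See Definition
\ref{def}.)
\end{problem}

These families go back to Hechler \cite{He}. Balcar, Do\v ck\'alkov\'a and
Simon obtained them from each of $\gs=\aleph_1$, $\gb=\gd$ and
$\gd\le\ga$; see \cite{BDS}, \cite{BS}, \cite{Si}. Shelah \cite{Sh} came
close to a positive answer. He compares $\gs$ with a cardinal
$\ga_*\le\ga$ and gives three constructions, each modifying the previous
one: for $\gs<\ga_*$, for $\gs=\ga_*$ under a pcf assumption, and for
$\ga_*<\gs$ under the principle $\Pr(\gs,\ga)$. Mildenberger, Raghavan
and Stepr\=ans \cite{MRS}, continuing \cite{RS}, replaced the first two by
a simpler construction which needs only $\gs\le\ga$. They do not treat the
third and hardest case. For surveys see Hru\v s\'ak \cite{Hr} and Guzm\'an
\cite{Gu}. We prove all these results of \cite{Sh} and \cite{MRS} on
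saturated families at once.

\begin{conclusion}\label{main}
Every dense $J\subseteq[\omega]^{\aleph_0}$ includes a saturated MAD
family, provided that one of the following holds:
\begin{enumerate}
\item[$(a)$] $\gs\le\ga$ (in particular, $\gs\le\ga_*$);
\item[$(b)$] $\Pr(\gs,\ga)$;
\item[$(c)$] $\gs<\aleph_\omega$ (in particular,
$2^{\aleph_0}<\aleph_\omega$);
\item[$(d)$] no inner model has a measurable cardinal.
\end{enumerate}
\end{conclusion}

In \cite{Sh} and \cite{MRS} the family is built one member at a time, in
$2^{\aleph_0}$ steps, and one must show that every approximation can be
extended. In Shelah's third case the approximations also carry a partly
labelled tree, which grows together with the family and its ideal. Here
there are no approximations. The whole tree and the whole family are
defined by a rule which can always be applied, and only afterwards do we
check saturation, using just the final ideal. Moreover, one short fact on
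diagonal sets, Observation \ref{diag}, both supplies positive
pseudo-intersections and replaces the iterated towers of \cite[2.5]{Sh}.
The construction and its verification make up \S1. In \S2, which is about
sets of ordinals, we check that each of (a)--(d) gives the hypothesis of
\S1.

The ingredients have the following sources. Attaching the members of the
family to nodes of a tree of splitting sets, finding a perfect set of
usable nodes, and inserting $\gb$ new splitting sets for each guessed
countable set of levels are Shelah's ideas \cite{Sh}. The form of the
perfect set argument in Stage E is that of \cite{RS} and \cite{MRS}.
Observation \ref{split} also comes from these two papers, and its second
case is the block splitting argument of Kamburelis and W\c eglorz
\cite{KW}. Positive pseudo-intersections go back to Mathias \cite{Ma};
for diagonal sets along an unbounded family see Balcar--Vojt\'a\v s
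\cite{BV} and the proof of \cite[2.5]{Sh}. Dealing at each level with all
sets which reach continuum many nodes is the device behind the base tree
theorem of Balcar, Pelant and Simon \cite{BPS} and the classical
refinement theorems in \cite{BS}. The contribution of this note is to
show that this older device carries the whole of Shelah's theorem.

\begin{definition}\label{def}
1) Two sets are \emph{almost disjoint} when their intersection is finite.
A family $\cA\subseteq[\omega]^{\aleph_0}$, possibly finite, is \emph{AD}
when its members are pairwise almost disjoint. It is \emph{MAD} when it is
infinite and maximal among AD families.

\noindent
2) $\id_\cA$ consists of the subsets of $\omega$ almost contained in a
finite union of members of $\cA$. The other subsets of $\omega$ are
\emph{positive}.

\noindent
3) A MAD family is \emph{saturated} when every positive set includes one
of its members.

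\noindent
4) $J\subseteq[\omega]^{\aleph_0}$ is \emph{dense} when every infinite
subset of $\omega$ has a subset in $J$.
\end{definition}

\begin{notation}\label{not}
1) $\gc=2^{\aleph_0}$, and $\ga,\gb,\gs$ are the least sizes of a MAD
family, of a $\le^*$-unbounded subset of ${}^\omega\omega$, and of a
splitting family. We use the standard facts $\aleph_0<\cf(\gb)=\gb\le\ga$
and $\cf(\gs),\cf(\gc)>\aleph_0$; for background see \cite{Bl}.

\noindent
2) Fix an unbounded $F\subseteq{}^\omega\omega$, well ordered by $<^*$ in
type $\gb$, such that each $f\in F$ is increasing and satisfies $f(n)>n$.

\noindent
3) For $f\in F$ and a $\subseteq$-decreasing sequence
$\bar X=\langle X_n:n<\omega\rangle$ of subsets of $\omega$, let
\[
\Delta_f(\bar X)=\bigcup_{n<\omega}\bigl(X_n\cap[0,f(n))\bigr).
\]
This set is included in $X_0$ and almost included in every $X_n$.

\noindent
4) Given an AD family $\cA$, let
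$\tr(X)=\{A\in\cA:A\cap X\text{ is infinite}\}$. Thus $X\in\id_\cA$ iff
$\tr(X)$ is finite and $X\subseteq^*\bigcup\tr(X)$.

\noindent
5) For a sequence $\eta$ of subsets of $\omega$, $\eta^\perp$ is the
family of infinite subsets of $\omega$ almost disjoint from $\eta(\alpha)$
for all $\alpha<\lh(\eta)$. A set $X$ \emph{reaches} $\eta$ when it has a
subset in $\eta^\perp$.

\noindent
6) $\acc(E)$ is the set of limit points of $E$ below $\sup(E)$.
\end{notation}

\section{The single case}

\begin{theorem}\label{thm}
Every dense $J\subseteq[\omega]^{\aleph_0}$ includes a saturated MAD
family, provided that
\begin{enumerate}
\item[$\circledast$] there are a club $E$ of $\gs$ and a
$\subseteq$-increasing sequence $\langle\cP_\gamma:\gamma<\gs\rangle$
such that:
\begin{enumerate}
\item[$(a)$] $\cP_\gamma\subseteq[\gamma]^{\aleph_0}$ and
$|\cP_\gamma|<\gs$;
\item[$(b)$] if $\delta\in E$, $w\subseteq\delta$ and $|w|\ge\ga$, then
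$u\cap w$ is infinite for some $u\in\bigcup_{\gamma<\delta}\cP_\gamma$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $\gs\le\ga$ then clause (b) is vacuous, so $\circledast$ holds with all
$\cP_\gamma$ empty.

We need three observations. In them $\cA$ is an arbitrary AD family.

\begin{observation}\label{avoid}
If $Y$ is positive, $\cD\subseteq\id_\cA$, and
$\cB=\bigcup_{D\in\cD}\tr(D)$ has size $<\ga$, then some infinite
$Z\subseteq Y$ is almost disjoint from every $D\in\cD$.
\end{observation}

\begin{proof}
It suffices to make $Z$ almost disjoint from the members of
$\cB\cap\tr(Y)$. If there are finitely many, remove them from $Y$.
Otherwise their intersections with $Y$ form an infinite AD family on $Y$
of size $<\ga$, which cannot be maximal.
\end{proof}

\begin{observation}\label{diag}
If $\bar X$ is a decreasing $\omega$-sequence of positive sets, then
$\Delta_f(\bar X)$ is positive for some $f\in F$.
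\end{observation}

\begin{proof}
Suppose not. The sets $\Delta_f(\bar X)$ are $\subseteq^*$-increasing
along $F$, so the finite sets $\tr(\Delta_f(\bar X))$ are increasing, and
eventually constant as $\cf(\gb)>\aleph_0$. Hence a single $B\in\id_\cA$
almost includes every $\Delta_f(\bar X)$. Pick $k_n\in X_n\setminus B$
with $k_n\ge n$, and then $f\in F$ with $k_n<f(n)$ for infinitely many
$n$. Now $\Delta_f(\bar X)\setminus B$ is infinite, a contradiction.
\end{proof}

\begin{observation}\label{split}
There are sets $S_\beta\subseteq\omega$ for $\beta<\gs$, not depending on
$\cA$, such that for every positive $Y$ there is $\beta$ with
$Y\cap S_\beta$ and $Y\setminus S_\beta$ both positive.
\end{observation}

\begin{proof}
Let $\cS$ be a splitting family of size $\gs$. If $\gs<\ga$ then $\cS$
itself works: if for every $S\in\cS$ one of $Y\cap S$, $Y\setminus S$ were
in $\id_\cA$, then \ref{avoid} would give an infinite set split by no
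member of $\cS$.

Otherwise $\gb\le\ga\le\gs$. For $f\in F$ let $i_0=0$ and
$i_{k+1}=f(i_k)$, and for $S\in\cS$ let
$S^f=\bigcup_{k\in S}[i_k,i_{k+1})$. We show that these at most $\gs$ sets
work.

Given a positive $Y$, choose infinite $Y_n\subseteq Y$ $(n<\omega)$ such
that any set having infinite intersection with every $Y_n$ is positive.
(If $\tr(Y)$ is infinite, intersect $Y$ with distinct members of it.
Otherwise let each $Y_n$ be $Y\setminus\bigcup\tr(Y)$.) Let $g(m)$ be
least such that $[m,g(m))$ meets each of $Y_0,\dots,Y_m$, so $g$ is
non-decreasing. Take $f\in F$ with $f\not\le^*g\circ g$. The set
$K=\{k:g(i_k)\le i_{k+1}\}$ is infinite, since otherwise for all large $k$
and all $m\in[i_k,i_{k+1})$ we would have
\[
f(m)\le i_{k+2}<g(i_{k+1})\le g(g(i_k))\le g(g(m)).
\]
If $S\in\cS$ splits $K$, then both $Y\cap S^f$ and $Y\setminus S^f$ have
infinite intersection with every $Y_n$.
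\end{proof}

\begin{proof}[Proof of \ref{thm}]
\underline{Stage A}: We assign tasks to levels.

Remove from $J$ the members of some non-principal ultrafilter. Then $J$ is
still dense, and no finite union of its members is cofinite.

If $\gs\le\ga$ take all $\cP_\gamma$ empty; otherwise $\gb<\gs$. Either
way, for $\gamma<\gs$ the set of \emph{tasks}
\[
Q_\gamma=\{S_\beta:\beta\le\gamma\}\cup(\cP_\gamma\times F)
\]
has size $<\gs$. So, adding $0$ to $E$ and thinning $E$ out, we may assume
that there are at least $|Q_\gamma|$ ordinals strictly between any two
consecutive members $\gamma<\gamma'$ of $E$. Let $L=\{0\}\cup\acc(E)$, a
club of $\gs$. Give each $\alpha\in\gs\setminus L$ a task $q_\alpha$, in
such a way that for all such $\gamma<\gamma'$
\[
\{q_\alpha:\alpha\in[\gamma,\gamma')\setminus L\}=Q_\gamma .
\]

Fix an enumeration $\langle u(k):k<\omega\rangle$ of each
$u\in\bigcup_\gamma\cP_\gamma$. For a sequence $\eta$ of subsets of
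$\omega$ of length $\alpha\in\gs\setminus L$, define its \emph{label}
$C_\eta$ and a countable set $u_\alpha$ as follows:
\begin{enumerate}
\item[$\bullet$] if $q_\alpha=S_\beta$, then $u_\alpha=\emptyset$ and
$C_\eta=S_\beta$;
\item[$\bullet$] if $q_\alpha=(u,f)$, then $u_\alpha=u$ and
$C_\eta=\Delta_f(\langle\omega\setminus\bigcup_{k<n}\eta(u(k)):
n<\omega\rangle)$.
\end{enumerate}
So $C_\eta$ depends only on $\alpha$ and $\eta\rest u_\alpha$, and
$u_\alpha\subseteq\gamma$ when $\alpha\in[\gamma,\gamma')$ as above.

\stage{Stage B} We define the tree and the family.

By recursion on $\alpha\le\gs$ we define a set $\cT_\alpha$ of
$\alpha$-sequences of subsets of $\omega$, called \emph{nodes}. For
$\alpha$ zero or limit, $\cT_\alpha$ consists of the $\alpha$-sequences
all of whose proper initial segments are nodes. The immediate successors
of the nodes in $\cT_\alpha$, for $\alpha<\gs$, are given by two rules.
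\begin{enumerate}
\item[$\bullet$] If $\alpha\notin L$, then $\eta\in\cT_\alpha$ has the two
successors $\eta^\frown\langle C_\eta\rangle$ and
$\eta^\frown\langle\omega\setminus C_\eta\rangle$.
\item[$\bullet$] If $\alpha\in L$, consider the sets $X\subseteq\omega$
which reach at least $\gc$ nodes of $\cT_\alpha$. There are at most $\gc$
such sets, so we can assign to each of them a node $\eta\in\cT_\alpha$
which it reaches, using no node twice. If $\eta$ is assigned to $X$,
choose $A_\eta\subseteq X$ in $J\cap\eta^\perp$, using density. For the
other $\eta\in\cT_\alpha$ let $A_\eta=\emptyset$. The only successor of
$\eta$ is $\eta^\frown\langle A_\eta\rangle$.
\end{enumerate}
Let $\cA\subseteq J$ be the family of all non-empty $A_\eta$. Note that
two incomparable nodes have complementary entries at the first place where
they differ.

\begin{enumerate}
\item[$\boxplus_1$] $\cA$ is AD.
\end{enumerate}
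Indeed, let $\eta\ne\nu$ with $A_\eta,A_\nu$ non-empty, so
$A_\eta\in\eta^\perp$ and $A_\nu\in\nu^\perp$. If $\eta$ is an initial
segment of $\nu$, then $A_\eta$ is an entry of $\nu$. If the nodes are
incomparable, then $A_\eta$ is almost disjoint from some set and $A_\nu$
from its complement.

From now on $\tr$ and ``positive'' refer to this $\cA$.

\stage{Stage C} We trace a positive set through the tree.

Say that $Y$ \emph{follows} a node $\eta$ when
$Y\cap\eta(\alpha)\in\id_\cA$ for all $\alpha<\lh(\eta)$. In that case
every $Y'\subseteq^*Y$ follows $\eta$ too.

\begin{enumerate}
\item[$\boxplus_2$] If $Y$ is positive, then among the nodes it follows
there is one, $\eta$, which extends all the others. Moreover
$\lh(\eta)\in\gs\setminus L$, and $Y\cap C_\eta$ and $Y\setminus C_\eta$
are positive.
\end{enumerate}
Indeed, a positive set cannot follow two incomparable nodes, so let $\eta$
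be the union of the nodes which $Y$ follows. Every $S_\beta$ is a task, so
$\lh(\eta)<\gs$ by \ref{split}. The rest holds because $Y$ follows no
successor of $\eta$, while every set $A_\nu$ is in $\id_\cA$.

\begin{enumerate}
\item[$\boxplus_3$] If a positive $Y$ follows $\eta\in\cT_\delta$ and
$\delta\in L$, then $\bigcup_{\alpha<\delta}\tr(Y\cap\eta(\alpha))$ has
size $<\ga$.
\end{enumerate}
Suppose not, so $\delta\in\acc(E)$. The sets
$\cB_\alpha=\tr(Y\cap\eta(\alpha))$ are finite, hence
\[
w=\Bigl\{\alpha<\delta:
\cB_\alpha\not\subseteq\bigcup_{\beta<\alpha}\cB_\beta\Bigr\}
\]
has size $\ge\ga$. By $\circledast$ there are $\gamma\in E\cap\delta$ and
$u\in\cP_\gamma$ with $u\cap w$ infinite. Thus
$\bigcup_{\beta\in u}\cB_\beta$ is infinite. The sets
$X_n=Y\setminus\bigcup_{k<n}\eta(u(k))$ are positive, so by \ref{diag}
there is $f\in F$ with $\Delta_f(\bar X)$ positive. Take $\alpha<\delta$
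with $q_\alpha=(u,f)$, and let $C=C_{\eta\rest\alpha}$.

Now $Y\cap C=\Delta_f(\bar X)$ is positive. Also $C$ is almost disjoint
from $\eta(\beta)$ for each $\beta\in u$. So
$\tr(Y\setminus C)\supseteq\bigcup_{\beta\in u}\cB_\beta$, and
$Y\setminus C$ is positive as well. But $\eta(\alpha)$ is $C$ or
$\omega\setminus C$, so $Y$ does not follow $\eta$, a contradiction.

\stage{Stage D} We pass from following a node to reaching one.

\begin{enumerate}
\item[$\boxplus_4$] Suppose that a positive $Y$ follows $\eta$, and
$U\subseteq\lh(\eta)$ is countable. Let
$\delta^*=\min(L\setminus\lh(\eta))$. Then $Y$ reaches some
$\nu\in\cT_{\delta^*}$ with $\nu\rest U=\eta\rest U$.
\end{enumerate}
Here $\delta^*$ exists, since $\lh(\eta)<\gs$ by $\boxplus_2$. Enlarge
$U$, keeping it countable, so that $u_\alpha\subseteq U$ for all
$\alpha\in U\setminus L$. Let $\delta$ be the largest member of $L$ which
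is $\le\lh(\eta)$. By $\boxplus_3$ for $\eta\rest\delta$, and as $\ga$ is
uncountable, \ref{avoid} gives an infinite $Z_0\subseteq Y$ such that
\begin{enumerate}
\item[$(*)$] $Z_0\cap\eta(\alpha)$ is finite for every $\alpha<\lh(\eta)$
with $\alpha\le\delta$ or $\alpha\in U$.
\end{enumerate}
If $\lh(\eta)=\delta$, then $\nu=\eta$ is as required.

Otherwise let $\delta=\gamma_0<\gamma_1<\cdots$ be the first $\omega$
members of $E\setminus\delta$. Their supremum is $\delta^*$. Put
$\nu\rest(\delta+1)=\eta\rest(\delta+1)$. We define $\nu\rest\gamma_n$ and
$Z_n\in(\nu\rest\gamma_n)^\perp$ by recursion on $n$. For
$\alpha\in[\gamma_n,\gamma_{n+1})\setminus L$ we have
$u_\alpha\subseteq\gamma_n$, so all nodes of length $\alpha$ extending
$\nu\rest\gamma_n$ have the same label $C^\alpha$. There are fewer than
$\gs$ of these sets, so some infinite $Z_{n+1}\subseteq Z_n$ is split by
none of them. Let $\nu(\alpha)$ be whichever of $C^\alpha$,
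$\omega\setminus C^\alpha$ is almost disjoint from $Z_{n+1}$. This defines
$\nu\in\cT_{\delta^*}$. An infinite subset of $Z_0$ almost included in
every $Z_n$ shows that $Y$ reaches $\nu$.

Finally, $\nu(\alpha)=\eta(\alpha)$ by induction on $\alpha\in U$. This is
clear for $\alpha\le\delta$. For $\alpha>\delta$ the two nodes agree on
$u_\alpha$, so $\nu\rest\alpha$ and $\eta\rest\alpha$ have the same label.
Hence $\nu(\alpha)$ and $\eta(\alpha)$ are equal or complementary. By
$(*)$ some $Z_n$ is almost disjoint from both, so they are equal.

\stage{Stage E} Every positive set $X$ includes a member of $\cA$.

Define positive sets $X_\rho$ and nodes $\eta_\rho$ for
$\rho\in{}^{\omega>}2$. Start with $X_{\langle\rangle}=X$. Given $X_\rho$,
let $\eta_\rho$ be the node which $\boxplus_2$ provides for it, and put
\[
X_{\rho^\frown\langle0\rangle}=X_\rho\setminus C_{\eta_\rho},\qquad
X_{\rho^\frown\langle1\rangle}=X_\rho\cap C_{\eta_\rho}.
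\]
These sets follow $\eta_\rho{}^\frown\langle C_{\eta_\rho}\rangle$ and
$\eta_\rho{}^\frown\langle\omega\setminus C_{\eta_\rho}\rangle$
respectively. So $\eta_{\rho^\frown\langle0\rangle}$ and
$\eta_{\rho^\frown\langle1\rangle}$ extend $\eta_\rho$ and differ at
$\alpha_\rho:=\lh(\eta_\rho)$.

For $r\in{}^\omega2$, \ref{diag} gives a positive $Y_r\subseteq X$ almost
included in every $X_{r\rest n}$. It follows the node
$\eta_r=\bigcup_n\eta_{r\rest n}$. By $\boxplus_4$ the set $Y_r$, and
hence $X$, reaches a node $\nu_r$ of length
$\min(L\setminus\lh(\eta_r))$ which agrees with $\eta_r$ on
$\{\alpha_{r\rest n}:n<\omega\}$. The $\nu_r$ are pairwise distinct: if
$\rho$ is the longest common initial segment of $r\ne r'$, then $\nu_r$
and $\nu_{r'}$ differ at $\alpha_\rho$.

Each $\lh(\eta_r)$ lies in the closure of
$\{\alpha_\rho:\rho\in{}^{\omega>}2\}$, and the closure of a countable set
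of ordinals is countable. As $\cf(\gc)>\aleph_0$, continuum many $\nu_r$
have the same length $\alpha\in L$. So $X$ was among the sets considered
at level $\alpha$ in Stage B, and it includes a member of $\cA$.

An infinite set almost disjoint from all members of $\cA$ would be
positive, so $\cA$ is maximal. As no finite union of members of $J$ is
cofinite, $\cA$ is therefore infinite. Thus $\cA\subseteq J$ is a
saturated MAD family.
\end{proof}

\section{The earlier cases}

By Theorem \ref{thm}, the next claim completes the proof of Conclusion
\ref{main}.

\begin{claim}\label{cases}
Each of the assumptions {\rm(a)--(d)} of \ref{main} implies $\circledast$.
\end{claim}

We first recall the two notions from \cite{Sh} which occur in \ref{main}.

\begin{definition}\label{pr}
1) $\ga_*$ is the least $\kappa$ for which there are pairwise almost
disjoint $A_\alpha\in[\omega]^{\aleph_0}$ $(\alpha<\kappa+\omega)$ with
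the following property: a set almost disjoint from all $A_\alpha$,
$\alpha<\kappa$, has infinite intersection with only finitely many
$A_{\kappa+n}$.

\noindent
2) $\Pr(\gs,\ga)$ provides a club $E$ of $\gs$ and an increasing sequence
$\langle\cP^*_j:j\in E\rangle$, where
$\cP^*_j\subseteq[j]^{\le\aleph_0}$ and $|\cP^*_j|<\gs$, such that for
every bounded $w\subseteq\gs$ of order type $\ga$:
\begin{enumerate}
\item[$\bullet_1$] if $\sup(w)\in\acc(E)$, then $u\cap w$ is infinite for
some $j\in E\cap\sup(w)$ and $u\in\cP^*_j$;
\item[$\bullet_2$] if $w\subseteq[i,j)$, where $i<j$ are consecutive in
$E\cup\{0\}$, then $u\cap w$ is infinite for some $u\in\cP^*_j$.
\end{enumerate}
(The definition in \cite[2.2]{Sh} makes further demands, which we do not
need.)
\end{definition}

\begin{proof}[Proof of \ref{cases}]
\underline{Case (a)}: This was noted after \ref{thm}. To see that
$\ga_*\le\ga$, list a MAD family of size $\ga$ in order type $\ga+\omega$.
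A set violating the property in \ref{pr}(1) would carry a countable MAD
family, which is impossible.

\stage{Case (b)} Let $\cP_\gamma$ consist of the infinite members of
$\cP^*_j$, where $j=\max(E\cap(\gamma+1))$, and let
$\cP_\gamma=\emptyset$ for $\gamma<\min(E)$. Use the club $\acc(E)$. Let
$\delta\in\acc(E)$ and $w\subseteq\delta$, where we may assume
$\otp(w)=\ga$. If $\sup(w)\in\acc(E)$, apply $\bullet_1$. Otherwise a
final segment of $w$, again of type $\ga$, lies in $[i,j)$ for some
consecutive $i<j$ in $E\cup\{0\}$. Here $j<\delta$, and we apply
$\bullet_2$.

\stage{Case (c)} More generally, assume
\begin{enumerate}
\item[$\odot$] $\cf([\lambda]^{\aleph_0},\subseteq)<\gs$ for every
infinite $\lambda<\gs$.
\end{enumerate}
This holds when $\gs<\aleph_\omega$, since
$\cf([\aleph_n]^{\aleph_0},\subseteq)\le\aleph_n$. Let $D\subseteq\gs$ be
cofinal of order type $\cf(\gs)$. For each $\xi\in D$ fix a cofinal subset
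of $[\xi]^{\aleph_0}$ of size $<\gs$, and let $\cP_\gamma$ be the union of
these families for $\xi\le\gamma$. Use the club $\acc(D)$. If
$\delta\in\acc(D)$ and $w\subseteq\delta$ is uncountable, then the first
$\omega$ members of $w$ lie below some $\xi\in D\cap\delta$. So they are
covered by a member of $\cP_\xi$.

\stage{Case (d)} We quote two standard consequences of the covering lemma
for the Dodd--Jensen core model \cite{DJ} and of GCH and square in that
model \cite{We}. If no inner model has a measurable cardinal, then:
\begin{enumerate}
\item[$(\alpha)$] $\cf([\lambda]^{\aleph_0},\subseteq)\le\lambda^+$ for
every infinite $\lambda$;
\item[$(\beta)$] $\square_\mu$ holds for every singular $\mu$. That is,
there are clubs $c_\delta\subseteq\delta$ of order type $\le\mu$, for
limit $\delta<\mu^+$, with $c_\beta=c_\delta\cap\beta$ whenever
$\beta\in\acc(c_\delta)$.
\end{enumerate}
If $\cf(\lambda)>\aleph_0$, then countable subsets of $\lambda$ are
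bounded, so $(\alpha)$ gives
$\cf([\lambda]^{\aleph_0},\subseteq)\le\lambda$. Hence $\odot$ holds
unless $\gs=\mu^+$ with $\mu>\cf(\mu)=\aleph_0$.

In that case let $\mu=\sup_n\mu_n$ with $\mu_n<\mu$. Write each
$\beta<\mu^+$ as $\bigcup_ne_n(\beta)$ with $|e_n(\beta)|\le\mu_n$, and
for limit $\beta$ put $d_n(\beta)=\bigcup_{\xi\in c_\beta}e_n(\xi)$. For
each $x\subseteq\mu^+$ of size $<\mu$ fix, by $(\alpha)$, a cofinal subset
of $[x]^{\aleph_0}$ of size $\le\mu$. Let $\cP_\gamma$ be the union of
these families over those $x$ of size $<\mu$ which have the form
$e_n(\beta)$ or $d_n(\beta)$ with $\beta\le\gamma$. So
$|\cP_\gamma|\le\mu$.

Let $\delta<\mu^+$ be a limit ordinal and $w\subseteq\delta$ be
uncountable. It suffices to find such an $x$, with $\beta<\delta$, for
which $w\cap x$ is infinite. If $\cf(\delta)=\aleph_0$, then $w\cap\beta$
is uncountable for some $\beta<\delta$, so some $e_n(\beta)$ will do. If
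$\cf(\delta)>\aleph_0$, note that $\delta=\bigcup_nd_n(\delta)$, so some
$w\cap d_n(\delta)$ has a countably infinite subset $v$. By coherence,
$v\subseteq d_n(\beta)$ for all large enough $\beta\in\acc(c_\delta)$. For
such $\beta$ we have $\otp(c_\beta)<\mu$, hence $|d_n(\beta)|<\mu$.
\end{proof}

\section{Further remarks}

\begin{remark}
1) The sets $Y_r$ of Stage E are pairwise almost disjoint and positive. So
every positive set includes continuum many members of $\cA$.

\noindent
2) The refinement problem of Balcar and Simon is covered as well. Given a
MAD family $\cB$, let $J$ consist of the infinite subsets of members of
$\cB$. Then $\id_\cA\subseteq\id_\cB$, so every set outside $\id_\cB$
includes a member of $\cA$.

\noindent
3) In \cite{MRS} Shelah's third case is quoted with the hypothesis
$P(\gs,\ga)$: there are $v_\alpha\in[\alpha]^{\aleph_0}$
$(\omega\le\alpha<\gs)$ such that every bounded $w\subseteq\gs$ of order
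type $\ga$ has infinite intersection with some $v_\alpha$,
$\alpha<\sup(w)$. This too implies $\circledast$, with
$\cP_\gamma=\{v_\alpha:\omega\le\alpha\le\gamma\}$.
\end{remark}

\begin{remark}
1) For $\gs\le\ga$ alone the proof is shorter still. Let $L$ consist of
$0$ and all limit ordinals below $\gs$, and use $S_\beta$ as the label at
level $\beta+1$. Each $\eta_r$ of Stage E then has length in $L$, and
$Y_r$ reaches it by \ref{avoid}. So the tasks, $\boxplus_3$ and Stage D
can all be omitted.

\noindent
2) Clause (b) of $\circledast$ is used only in $\boxplus_3$. We do not
know how to dispense with it, and Problem \ref{prob} is not settled here.
\end{remark}

\end{document}
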